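\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{H\!D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newenvironment{proofof}[1]{\par\medskip\noindent\textsc{Proof of #1.}\ }{\hfill$\square$\par\medskip}

\title{On the breakdown point of semi-discrete optimal transport:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{PP} expressed the breakdown point of a semi-discrete optimal transport map in terms of the weights of the target measure and the halfspace depth of the reference measure. We give a short proof of their theorem under its original assumptions. For the upper bound, we add a hinge function to a convex potential. This sends the image of a prescribed halfspace arbitrarily far away and leaves the rest of the map unchanged, so that the contaminated map is known exactly. For the lower bound, one application of monotonicity bounds all contaminated maps at once. The only result from optimal transport that we use is the Brenier--McCann theorem.

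\medskip\noindent
\emph{Keywords:} breakdown point, convex potential, halfspace depth, multivariate quantiles, optimal transport.
\end{abstract}

\section{Introduction}

Optimal transport (OT) provides a multivariate version of the quantile function: one fixes a reference measure and transports it to the distribution of interest; see \citet{Che}, \citet{Hal} and \citet{GS}. \citet{Ron} drew attention to the lack of a robustness theory for such maps, and in particular of results on their breakdown point in the sense of \citet{DH}.

In the semi-discrete case, the breakdown point was determined by \citet{PP}, who showed that it is governed by the halfspace depth of \citet{Tuk}. Their proof follows the power cells of the transport map as atoms move to infinity. It rests on eight lemmas, an implicit function theorem for monotone functions and a volume estimate for neighborhoods of convex sets.

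Independently, \citet{AG} treated the cases where both measures are discrete or both are continuous, and remarked that their arguments can be adapted to the semi-discrete case. \citet{GA} then allowed general convex costs and arbitrary targets. These two works are the closest to ours. For an absolutely continuous reference measure, they extend the transport map to a set-valued one and obtain both bounds from monotonicity, by contradiction along sequences of contaminations. The breakdown point is there an infimum over contamination levels, so it is enough to produce breakdown at levels strictly above the depth. The theorem of \citet{PP} also asserts breakdown when the contaminated mass \emph{equals} the depth. This case decides, for instance, the breakdown point of the OT median for a symmetric reference measure and an even sample size.

We prove the whole theorem by two direct arguments. The main simplification is in the upper bound. The earlier proofs choose a contaminated measure and must then study its unknown transport map. We choose the map first and read off the measure, so that there is no limiting behavior of cells or maps to analyze. Neither the equality case nor the boundary points of the support need separate treatment. The resulting measure contains a translated copy of the uncontaminated atoms. Such copies were used by \citet{LR}, and by \citet[Theorem~2.1]{PP}, to obtain the bound~$1/2$ from translation equivariance. Our construction applies the translation on a halfspace only, which gives the sharp bound; we have not seen it used for this purpose.

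The idea behind our lower bound is that of \citet{AG} and \citet{GA}: a monotone map that is large at one point is large on almost a whole halfspace. We implement it through the inequality commonly used to show that monotone maps are locally bounded, with constants fixed before the contamination is chosen. This removes the subsequences and the set-valued extensions, and it gives a uniform bound on a ball.

\subsection{Semi-discrete OT}

We rely on the following theorem of \citet{Bre} and \citet{McC}, which in McCann's form requires no moment assumption.

\begin{thm}[Brenier--McCann]\label{BM}
Let $\mu$ and $\rho$ be Borel probability measures on $\R^d$, with $\mu$ absolutely continuous with respect to Lebesgue measure. There is a convex function $\psi:\R^d\to\R\cup\{\infty\}$, differentiable $\mu$-almost everywhere, whose gradient pushes $\mu$ forward to $\rho$. Any two such gradients agree $\mu$-almost everywhere.
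\end{thm}

The reference measure $\mu$ being fixed, we write $Q_\rho=\nabla\psi$ for this \emph{OT map}. We will use two standard consequences of convexity. First, at any two points $x,z$ where $\psi$ is differentiable,
\begin{equation}\label{mono}
\langle Q_\rho(x),z-x\rangle\le\psi(z)-\psi(x)\le\langle Q_\rho(z),z-x\rangle .
\end{equation}
Second, in the \emph{semi-discrete} case, where $\rho$ consists of finitely many atoms $y_1,\dots,y_k$, the potential may be taken of the form
\begin{equation}\label{affine}
z\mapsto\max_{1\le j\le k}\big(\langle y_j,z\rangle+b_j\big),\qquad b_1,\dots,b_k\in\R ;
\end{equation}
this is the power diagram description of \citet{AHA}. Indeed, let $\ell_j$ be the supporting affine function of $\psi$ with slope $y_j$. Then $\ell_j\le\max_i\ell_i\le\psi$, with equality wherever $\nabla\psi=y_j$, so that $\max_i\ell_i$ also has gradient $y_j$ at these points.

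\subsection{Breakdown point for semi-discrete OT}

Let $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$ be a probability measure with distinct atoms $x_i\in\R^d$ and positive weights $\lambda_i$. For $I\subset\{1,\dots,n\}$, put $\lambda_I=\sum_{i\in I}\lambda_i$. The contaminations of the atoms indexed by $I$ form the set
$$
\cN_I=\big\{\text{finitely supported probability measures }\rho:\ \rho(\{x_i\})=\lambda_i\text{ for all }i\notin I\big\}.
$$
The locations, weights and number of the new atoms are thus free. For $u$ in the support of $\mu$, we say that $I$ \emph{breaks} $Q_\nu(u)$ if
\begin{equation}\label{break}
\sup_{\rho\in\cN_I}\int_{\cB_\delta(u)}\|Q_\nu-Q_\rho\|\,d\mu=\infty\qquad\text{for all }\delta>0,
\end{equation}
where $\cB_\delta(u)$ is the open ball of radius $\delta$ about $u$. The breakdown point, as defined by \citet{PP}, is
$$
{\rm BDP}(Q_\nu(u))=\min\{\lambda_I:\ I\text{ breaks }Q_\nu(u)\}.
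$$

\subsection{Outline and notation}

Section~\ref{secMain} states the theorem, Sections~\ref{secUpper} and~\ref{secLower} prove its two halves, and Section~\ref{secFinal} collects comments that the proof does not depend on. We write $\cS$ for the support of $\mu$, so that $\mu(\cS)=1$ and every open set meeting $\cS$ has positive $\mu$-measure. The unit sphere is $\cS^{d-1}$. The complement, interior and indicator function of a set $A$ are $A^c$, ${\rm int}(A)$ and $\mathbb I_A$.

\section{Main result}\label{secMain}

The halfspace depth of $u$ with respect to $\mu$ is
$$
\HD(u,\mu)=\inf\{\mu(H):\ H\text{ is a closed halfspace containing }u\}.
$$
The following is Theorem~2.2 of \citet{PP}.

\begin{thm}\label{main}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$ whose support $\cS$ is convex, let $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$ be as above, and let $u\in\cS$.
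\begin{enumerate}
\item[(i)] We have
$$
{\rm BDP}(Q_\nu(u))=\min\big\{\lambda_I:\ \emptyset\ne I\subset\{1,\dots,n\},\ \lambda_I\ge\HD(u,\mu)\big\}.
$$
\item[(ii)] If $\lambda_1=\dots=\lambda_n=1/n$, then ${\rm BDP}(Q_\nu(u))=\max(1,\lceil n\HD(u,\mu)\rceil)/n$, which tends to $\HD(u,\mu)$ as $n\to\infty$.
\end{enumerate}
\end{thm}

Part~(ii) is the case $\lambda_I=\#I/n$ of Part~(i). Since $\cN_\emptyset=\{\nu\}$, the empty set does not break $Q_\nu(u)$. It therefore suffices to show that a non-empty $I$ breaks $Q_\nu(u)$ when $\lambda_I\ge\HD(u,\mu)$, and does not when $\lambda_I<\HD(u,\mu)$.

\section{Proof of the upper bound}\label{secUpper}

\begin{prop}\label{upper}
Under the assumptions of Theorem~\ref{main}, every non-empty $I$ with $\lambda_I\ge\HD(u,\mu)$ breaks $Q_\nu(u)$.
\end{prop}

We set aside a halfspace of mass $\lambda_I$, transport its complement to the uncontaminated atoms, and then bend the potential upward along the boundary of the halfspace.

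\begin{proofof}{Proposition~\ref{upper}}
Fix $\delta>0$ and put $r=\max_i\|x_i\|$. If $\lambda_I=1$, then $\cN_I$ contains the Dirac measure at any point $y$. Its OT map is the constant $y$, and (\ref{break}) follows from $\mu(\cB_\delta(u))>0$. Assume from now on that $0<\lambda_I<1$.

\smallskip
\emph{The halfspace.} The closed halfspaces containing $u$ are the sets
$$
H_{v,t}=\{z:\langle v,z-u\rangle+t\ge0\},\qquad v\in\cS^{d-1},\ t\ge0 .
$$
Hyperplanes are $\mu$-null, so $\mu(H_{v,t})$ is continuous in $(v,t)$ by dominated convergence. By compactness of the sphere, $\mu(H_{v,0})=\HD(u,\mu)\le\lambda_I$ for some $v$. As $\mu(H_{v,t})\to1$ when $t\to\infty$, some $H=H_{v,t}$ has $\mu(H)=\lambda_I$.

Since $\mu({\rm int}(H))>0$, there is a point $p\in\cS\cap{\rm int}(H)$. By convexity, the segment $(u,p]$ lies in $\cS\cap{\rm int}(H)$. The open set ${\rm int}(H)\cap\cB_\delta(u)$ thus meets $\cS$, and
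\begin{equation}\label{positive}
\mu(H\cap\cB_\delta(u))>0 .
\end{equation}

\smallskip
\emph{The hinge.} The restriction of $\mu$ to $H^c$ and the measure $\sum_{i\notin I}\lambda_i\delta_{x_i}$ both have mass $1-\lambda_I>0$. By Theorem~\ref{BM} and~(\ref{affine}), applied after normalization, the former is pushed forward to the latter by the gradient of a function
$$
\psi(z)=\max_{i\notin I}\big(\langle x_i,z\rangle+b_i\big).
$$
This function is defined on all of $\R^d$, and $\nabla\psi\in\{x_i:i\notin I\}$ outside finitely many hyperplanes. For $R>2r$, consider the convex function
$$
\psi_R(z)=\psi(z)+R\max\big(0,\langle v,z-u\rangle+t\big).
$$
Its gradient equals $\nabla\psi+Rv\,\mathbb I_H$ almost everywhere, and so pushes $\mu$ forward to
$$
\rho_R=\sum_{i\notin I}\lambda_i\,\delta_{x_i}+\sum_{i\notin I}\mu\big(H\cap\{\nabla\psi=x_i\}\big)\,\delta_{x_i+Rv}.
$$
The points $x_i+Rv$ have norm larger than $r$, hence $\rho_R\in\cN_I$. By the uniqueness in Theorem~\ref{BM}, $Q_{\rho_R}=\nabla\psi+Rv\,\mathbb I_H$ holds $\mu$-almost everywhere. Therefore
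$$
\int_{\cB_\delta(u)}\|Q_\nu-Q_{\rho_R}\|\,d\mu\ \ge\ (R-2r)\,\mu(H\cap\cB_\delta(u)),
$$
which is unbounded in $R$ by~(\ref{positive}).
\end{proofof}

\section{Proof of the lower bound}\label{secLower}

\begin{prop}\label{lower}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$, let $u\in\R^d$, and let $0\le m<\HD(u,\mu)$. There are $c,\delta>0$, depending only on $\mu$, $u$ and $m$, such that, for every $r\ge0$ and every probability measure $\rho$ with $\rho(\{y:\|y\|\le r\})\ge1-m$,
$$
\|Q_\rho\|\le r\,(c+\delta)/\delta\qquad\mu\text{-almost everywhere on }\cB_\delta(u).
$$
\end{prop}

\begin{proofof}{Proposition~\ref{lower}}
Put $\eta=(\HD(u,\mu)-m)/2$ and choose $c$ with $\mu(\cB_c(u)^c)<\eta$. For any $v\in\cS^{d-1}$, the slab $\{z\in\cB_c(u):0\le\langle v,z-u\rangle\le2\delta\}$ has volume at most $2\delta(2c)^{d-1}$. By absolute continuity, all sets of small enough volume have $\mu$-measure less than $\eta$. Fix $\delta>0$ so that this applies to these slabs. Removing the slab and $\cB_c(u)^c$ from the halfspace $\{z:\langle v,z-u\rangle\ge0\}$ leaves the cap
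$$
K_v=\{z\in\cB_c(u):\langle v,z-u\rangle>2\delta\},
$$
so that $\mu(K_v)>\HD(u,\mu)-2\eta=m$ for every $v$.

Now let $r$ and $\rho$ be as in the statement. The set of points $z$ at which the gradient $Q_\rho(z)$ exists and has norm at most $r$ has $\mu$-measure at least $1-m$. It therefore meets every cap. Given $x\in\cB_\delta(u)$ at which $Q_\rho(x)$ exists, write $Q_\rho(x)=\|Q_\rho(x)\|\,v$ with $v\in\cS^{d-1}$, and pick such a point $z$ in $K_v$. Then $\langle v,z-x\rangle\ge\delta$ and $\|z-x\|\le c+\delta$, so (\ref{mono}) gives
$$
\delta\,\|Q_\rho(x)\|\le\langle Q_\rho(x),z-x\rangle\le\langle Q_\rho(z),z-x\rangle\le r\,(c+\delta),
$$
as claimed.
\end{proofof}

If $\lambda_I<\HD(u,\mu)$, then Proposition~\ref{lower} applies to every $\rho\in\cN_I$, with $m=\lambda_I$ and $r=\max_i\|x_i\|$. For the resulting $\delta$, the supremum in~(\ref{break}) is at most $r+r(c+\delta)/\delta$, so $I$ does not break $Q_\nu(u)$. Together with Proposition~\ref{upper}, this proves Theorem~\ref{main}.

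\section{Final comments}\label{secFinal}

\begin{itemize}
\item[(i)] \emph{Convexity of the support.} This assumption was used only for~(\ref{positive}). If $\lambda_I>\HD(u,\mu)$, then $t>0$, so $u\in{\rm int}(H)$ and (\ref{positive}) holds for any support. In the equality case, the assumption cannot simply be dropped. Take $\mu$ uniform on $[0,1]\cup[2,4]$, $u=2$, and three atoms of weight $1/3=\HD(u,\mu)$. Each $x\in(2,3)$ has $\mu$-mass larger than $1/3$ on either side. If only one atom is contaminated, the non-decreasing map $Q_\rho$ therefore stays between the other two atoms on $(2,3)$, and (\ref{break}) fails for $\delta=1$.

\item[(ii)] \emph{Contamination by a single atom.} Our measures $\rho_R$ may spread the contaminated mass over several atoms, as the definition permits. The proof of \citet{PP} shows in addition that one atom $y_R=u+Rv$ of mass $\lambda_I$ suffices. This is not part of Theorem~\ref{main}, but it can be recovered from~(\ref{positive}) by a monotonicity argument in the spirit of \citet{AG} and \citet{GA}.

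Let $\lambda_I<1$, $v$ and $H$ be as in Section~\ref{secUpper}. For large integers $R$, let $T_R$ be the OT map to $\sum_{i\notin I}\lambda_i\delta_{x_i}+\lambda_I\delta_{y_R}$. The function $g(x)=\mu(\{z:\langle v,z-x\rangle\ge0\})$ is uniformly distributed on $[0,1]$ under $\mu$ and is at most $\lambda_I$ on $H$. Thus $g(x)<\lambda_I$ for $\mu$-almost every $x\in H$. If $T_R(x)=x_i$ with $i\notin I$, then (\ref{mono}) gives
$$
\lambda_I=\mu(\{T_R=y_R\})\le\mu(\{z:\langle y_R-x_i,z-x\rangle\ge0\}),
$$
and the right-hand side tends to $g(x)$ as $R\to\infty$. Hence, for $\mu$-almost every $x\in H$, we have $T_R(x)=y_R$ for all large $R$. Fatou's lemma and~(\ref{positive}) then yield $\int_{\cB_\delta(u)}\|Q_\nu-T_R\|\,d\mu\to\infty$.
\end{itemize}

\end{document}
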